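# Torsion and positive scalar curvature bordism without index theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piazza and Schick proved that a closed spin manifold of dimension $4k+3\ge 7$, with positive scalar curvature and with torsion in its fundamental group, carries infinitely many bordism classes of such metrics, even up to diffeomorphism. We give a short proof that uses no index theorem, no operator algebras and no computation of bordism groups. The $L^2$-rho invariant is the flux of a divergence-free vector field built from two Green kernels. Its bordism invariance then follows from the divergence theorem, and its value on a lens space is read off from the Euclidean Green kernel.

## 1. Introduction

### The theorem

We write *psc* for positive scalar curvature. Metrics are products near boundaries, and a spin structure includes an orientation. A *$\Gamma$-covering* is a principal $\Gamma$-bundle, possibly disconnected.

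Let $M$ be a closed connected spin manifold with $\pi_1M=\Gamma$. Two psc metrics $h,h'$ on $M$ are *$\Gamma$-bordant* if $(M,h)\sqcup-(M,h')$ bounds a compact psc spin manifold with a $\Gamma$-covering that restricts to the universal covering at both ends.

Let $Y$ be a closed odd-dimensional psc spin manifold with a $\Gamma$-covering $\tilde Y$. Let $A$ and $\tilde A$ be the Dirac operators, and let $\kappa_t$ and $\tilde\kappa_t$ be the kernels of $Ae^{-tA^2}$ and $\tilde Ae^{-t\tilde A^2}$. The Cheeger–Gromov invariant $\rho=\rho_{(2)}=\eta_{(2)}(\tilde A)-\eta(A)$ is

$$\rho(Y)=\int_0^\infty\!\!\int_Y \operatorname{tr}\big(\tilde\kappa_t(y,y)-\kappa_t(y,y)\big)\,dy\,\frac{dt}{\sqrt{\pi t}}. \tag{1}$$

Here $\tilde\kappa_t$ is evaluated at any lift of $y$. The invariant is additive under disjoint union and changes sign with the orientation. For a psc metric $h$ on $M$, we write $\rho(h)$ for the invariant of the universal covering.

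**Theorem.** *Let $M$ be a closed connected spin manifold of dimension $m=4k+3$, $k\ge1$, with a psc metric $g$. Suppose that $\Gamma=\pi_1M$ has torsion. Then there are psc metrics $g_0=g,g_1,g_2,\dots$ on $M$ and constants $c>0$, $C\ge0$ such that*

$$\rho(g_j)=\rho(g)+jc,\qquad \big|\,|\rho(f^*g_j)|-jc\,\big|\le C\quad\text{for all } f\in\operatorname{Diff}(M). \tag{2}$$

*Moreover, for any integer $N>2C/c$:*

1. *The invariant $\rho$ is a $\Gamma$-bordism invariant, so the $g_j$ lie in distinct $\Gamma$-bordism classes.*
2. *For any diffeomorphism $f$, the metric $f^*g_{Ni}$ is $\Gamma$-bordant to $g_{Nj}$ only if $i=j$.*
3. *The $g_{Nj}$ lie in distinct components of the moduli space $\mathcal R^+(M)/\operatorname{Diff}(M)$ of psc metrics.*

This contains the main theorem of Piazza and Schick [PS, Theorem 1.3], including its precise form [PS, Theorem 2.25].

### Previous proofs and what is new

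Botvinnik and Gilkey [BG] treated finite groups, and Piazza and Schick treated all groups with torsion. Later work [WY, XY, XYZ] uses operator K-theory to bound the ranks of related groups from below. The shortest proof I know in the literature is that of [PS], with the streamlined ingredients of Piazza, Schick and Zenobi [PSZ].

We keep the plan of [BG, PS]: add lens spaces, move the metric back to $M$ by surgery, and measure the change with $\rho$. What is new is a proof in which four substantial inputs are replaced by short direct arguments.

| Step | Input in [PS, PSZ] | Here |
|---|---|---|
| Bordism invariance of $\rho$ | The $C^*$-algebraic or $L^2$ Atiyah–Patodi–Singer theorem (see [PS], [R]) | The divergence theorem |
| $\rho\neq0$ on a lens space | Donnelly's equivariant index theorem [D], via [BG] | The Euclidean Green kernel |
| A multiple of the lens space bounds | Finiteness of $\Omega^{\rm spin}_{4k+3}(B\mathbb Z/p)$ | A power of a Riemann surface |
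| Preparing the bordism for surgery | The psc bordism theorem, which rests on handle cancellation | One surgery for each unwanted handle |

The first two rows come from the same identity, Lemma 2.

Several ideas have precedents. Bär and Strohmaier [BS] form a conserved current from a difference of two Dirac kernels in Lorentzian signature and relate it to eta invariants. Differences of Riemannian Green kernels appear as mass endomorphisms in [AHM, ADHH], and [AHM] computes one on $\mathbb{RP}^{4k+3}$. Obtaining bordisms of lens spaces by deleting fixed points goes back to Conner and Floyd [CF]. Lemma 6 uses the classical device of trading handles by surgery.

### Standard facts used

Besides elliptic regularity and elementary differential topology, we use the following.

**(F1) Lichnerowicz** [LM, Ch. II]. On a complete spin manifold with $\operatorname{scal}\ge4\lambda^2$, $\lambda>0$, the Dirac operator $D$ is self-adjoint on $\{\psi\in L^2: D\psi\in L^2\}$. It is invertible, with $\|D^{-1}\|\le1/\lambda$.

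**(F2) Conformal covariance** [LM, Ch. II]. In dimension $m+1$, multiplying the metric by $w^{-2}$ changes $D$ to $w^{(m+2)/2}Dw^{-m/2}$.

**(F3) Heat kernel bounds.** Let $Y$ be as in (1), and identify a small ball $B\subset Y$ with one of its lifts. For $l=0,1$, the kernels of $A^le^{-tA^2}$ and $\tilde A^le^{-t\tilde A^2}$ differ, uniformly on $B\times B$, by $O(t^n)$ for every $n$ as $t\to0$. The difference decays exponentially as $t\to\infty$. These are the usual estimates that make (1) converge. They follow from finite propagation speed [CGT] and (F1).

**(F4) Surgery** [GL, Ga]. Let $Y^m$ be closed. If $W$ is obtained from $Y\times[0,1]$ by attaching handles of indices $1,\dots,m-2$ at one end, then every psc metric on the other end extends to a psc metric on $W$ that is a product near the boundary.

Throughout, $m+1=2d$. Thus **$d$ is even**.

## 2. The rho invariant is a flux

Let $Z^{2d}$ be a complete spin manifold of uniformly positive scalar curvature, with a $\Gamma$-covering $\tilde Z$. Write $\operatorname{str}$ for the supertrace on its spinor bundle $S^+\oplus S^-$. A tangent vector $v$ acts by Clifford multiplication, with $v^2=-|v|^2$. It exchanges $S^+$ and $S^-$, so for every endomorphism $\Phi$,

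$$\operatorname{str}(v\Phi)=-\operatorname{str}(\Phi v). \tag{3}$$

Let $G$ and $\tilde G$ be the Schwartz kernels of $D^{-1}$ on $Z$ and $\tilde D^{-1}$ on $\tilde Z$. Identify a small ball $B\subset Z$ with one of its lifts, and put

$$K=G-\tilde G\quad\text{on } B\times B.$$

Deck transformations commute with $\tilde D$, so the choice of lift does not matter. Both kernels are two-sided fundamental solutions of the same operator on $B$. In an orthonormal frame $e_i$ we therefore have

$$\sum_i e_i\,\nabla^x_iK(x,y)=0,\qquad \sum_i\big(\nabla_i^yK(x,y)\big)\,e_i=0. \tag{4}$$

So $K$ is annihilated by the elliptic operator $D_x^2+D_y^2$, and is smooth. Define a smooth complex vector field $J=J_Z$ on $Z$ by

$$\langle J(x),v\rangle=\operatorname{str}\big(v\,K(x,x)\big).$$

**Lemma 1.** $\operatorname{div}J=0$.

*Proof.* In a frame that is parallel at the point in question,

$$\operatorname{div}J=\sum_i\operatorname{str}(e_i\nabla_i^xK)+\sum_i\operatorname{str}(e_i\nabla^y_iK).$$

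The first sum vanishes by (4), and the second by (3) and (4). ∎

**Lemma 2.** *Let $Y^m$ be as in (1). Let $Z=\mathbb R\times Y$, with coordinate $u$ on $\mathbb R$, and put $\nu=\partial_u$. Then for every $u$,*

$$\int_{\{u\}\times Y}\langle J,\nu\rangle=\rho(Y).$$

*Proof.* With the usual identification of $S^\pm$ with the spinor bundle of $Y$,

$$\nu=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad D=\nu\,\partial_u+\begin{pmatrix}0&A\\A&0\end{pmatrix},\qquad D^2=-\partial_u^2+A^2 .$$

So the kernel of $e^{-tD^2}$ is $(4\pi t)^{-1/2}e^{-(u-u')^2/4t}$ times that of $e^{-tA^2}$. The derivative of the Gaussian vanishes at $u=u'$. Hence at $x=(u,y)$,

$$\operatorname{str}\big(\nu\,(De^{-tD^2})(x,x)\big)=-\frac{\operatorname{tr}\kappa_t(y,y)}{\sqrt{\pi t}} .$$

Also $D^{-1}=\int_0^\infty De^{-tD^2}dt$. Both formulas hold on $\tilde Z$ as well. Thus $K$ is the time integral of the difference of the kernels of $De^{-tD^2}$ and $\tilde De^{-t\tilde D^2}$. By (F3) this integral converges uniformly near the diagonal, so we may evaluate it there. Integration over $Y$ gives (1). ∎

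**Lemma 3.** *If $W^{2d}$ is a compact psc spin manifold with a $\Gamma$-covering, then $\rho(\partial W)=0$.*

*Proof.* Put $Y=\partial W$, $Z=W\cup([0,\infty)\times Y)$ and $Z_0=\mathbb R\times Y$. The flux of $J_Z$ through $\{R\}\times Y$ is zero, by Lemma 1 and the divergence theorem. The flux of $J_{Z_0}$ is $\rho(Y)$, by Lemma 2. It suffices to show that $J_{Z_0}-J_Z\to0$ uniformly on $\{R\}\times Y$ as $R\to\infty$.

For large $R$, choose a cutoff $\chi(u)$ that vanishes for $u\le1$, equals $1$ for $u\ge R-1$, and satisfies $|\chi'|\le2/R$. Let $\varphi$ be a smooth spinor compactly supported in $U=(R-1,R+1)\times Y$, and let $\psi=D_{Z_0}^{-1}\varphi$. Then $\chi\psi$ is a spinor on $Z$, and $D_Z(\chi\psi)=\varphi+\chi'\nu\psi$. By (F1),

$$\|\chi\psi-D_Z^{-1}\varphi\|=\|D_Z^{-1}(\chi'\nu\psi)\|\le\frac{2}{\lambda^2R}\,\|\varphi\| .$$

So $T=D_{Z_0}^{-1}-D_Z^{-1}$, viewed as an operator on $L^2(U)$, has norm $O(1/R)$.

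As in (4), the kernel of $T$ solves the Dirac equation in each variable. Let $x\in\{R\}\times Y$. The interior elliptic estimate applied to $T\varphi$ gives $|T\varphi(x)|\le O(1/R)\|\varphi\|$. This says that $\|T(x,\cdot)\|_{L^2(U)}=O(1/R)$. The same estimate in the second variable gives $|T(x,x)|=O(1/R)$. The constants depend only on $\lambda$ and the local geometry of $Y$.

The same argument applies to $\tilde Z_0$ and $\tilde Z$. Subtracting gives $J_{Z_0}-J_Z=O(1/R)$ on $\{R\}\times Y$. ∎

### The lens space

Since $\Gamma$ has torsion, it has a subgroup of prime order $p$. Identify this subgroup with the group $\mu_p$ of $p$-th roots of unity. It acts on $\mathbb C^d$ by scalars. Let $L=S^m/\mu_p$, with the round metric and the $\Gamma$-covering $\Gamma\times_{\mu_p}S^m$.

The scalar $\zeta=e^{i\theta}$ lifts to

$$\hat\zeta=\prod_{l=1}^d\Big(\cos\frac\theta2+\sin\frac\theta2\;e_{2l-1}e_{2l}\Big)\in\operatorname{Spin}(2d),\qquad \hat\zeta\,x=(\zeta x)\,\hat\zeta\quad(x\in\mathbb C^d).$$

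Because $d$ is even, $\zeta\mapsto\hat\zeta$ is a well-defined homomorphism. It defines a spin structure on $L$, which we call *standard*.

The spin module is a graded tensor product of $d$ two-dimensional modules. On each of these, the corresponding factor of $\hat\zeta$ acts on the two graded parts by $e^{\pm i\theta/2}$. Using again that $d$ is even,

$$\operatorname{str}\hat\zeta=\pm\big(2i\sin\tfrac\theta2\big)^d=\pm|1-\zeta|^d, \tag{5}$$

with signs independent of $\zeta$.

**Lemma 4.** *For every spin structure on $L$,*

$$|\rho(L)|=a:=\frac2p\sum_{\zeta\in\mu_p\setminus\{1\}}|1-\zeta|^{-d}>0.$$

*Proof.* Start with the standard spin structure, and apply Lemma 2. The covering of $\mathbb R\times L$ is a disjoint union of copies of $\mathbb R\times S^m$, so $\tilde G$ can be computed on one copy. This copy is $\mathbb C^d\setminus\{0\}$ with the metric $|x|^{-2}|dx|^2$.

The Euclidean Dirac operator has fundamental solution $(y-x)/(\omega|y-x|^{2d})$, where $\omega=\operatorname{vol}S^m$. By (F2),

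$$\tilde G(x,y)=|x|^{m/2}|y|^{m/2}\,\frac{y-x}{\omega\,|y-x|^{2d}} .$$

Indeed, the right side is a fundamental solution that decays exponentially at both ends of the cylinder, so it is the kernel of the $L^2$ inverse.

Spinors on $\mathbb R\times L$ are the invariant spinors on $\mathbb R\times S^m$. Hence $G(x,y)=\sum_{\zeta}\tilde G(x,\zeta y)\hat\zeta$, and $K$ is the same sum without the term $\zeta=1$. On the unit sphere $\nu=x$, so

$$\langle J,\nu\rangle=\sum_{\zeta\ne1}\frac{\operatorname{str}\big(x\,(\zeta x-x)\,\hat\zeta\big)}{\omega\,|1-\zeta|^{2d}} .$$

By (3) and $x^2=-1$, we have $\operatorname{str}(x\,(\zeta x)\,\hat\zeta)=\operatorname{str}(x\hat\zeta x)=\operatorname{str}\hat\zeta$. The numerator is therefore $2\operatorname{str}\hat\zeta$. Insert (5) and multiply by $\operatorname{vol}L=\omega/p$ to get $\rho(L)=\pm a$.

Any other spin structure with the same orientation replaces $\hat\zeta$ by $\varepsilon(\zeta)\hat\zeta$, for a character $\varepsilon:\mu_p\to\{\pm1\}$. Since $p$ is prime, $\varepsilon$ is constant on $\mu_p\setminus\{1\}$. So only the overall sign can change. ∎

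## 3. The bordism

**Lemma 5.** *Let $q=4$ if $p=2$, and $q=p$ otherwise. There is a compact connected spin manifold $V$ with a $\Gamma$-covering whose boundary consists of $q^d$ copies of $L$. All copies have the same spin structure and the covering $\Gamma\times_{\mu_p}S^m$.*

*Proof.* Define a closed Riemann surface $\Sigma$ with a $\mu_p$-action as follows.

- For $p=2$, take $\mathbb C/\mathbb Z[i]$ with $z\mapsto-z$.
- For odd $p$, take the Fermat curve $\{x^p+y^p+z^p=0\}\subset\mathbb{CP}^2$ with $\zeta[x:y:z]=[\zeta x:y:z]$. The fixed points are the $p$ points with $x=0$, and $x/z$ is a local coordinate at each.

In both cases there are $q$ fixed points. Near each of them, $\zeta$ acts as multiplication by $\zeta$ in a holomorphic coordinate.

The diagonal action on $\Sigma^d$ thus has $q^d$ fixed points, each modelled on the scalar action on $\mathbb C^d$. It is free elsewhere, because $p$ is prime. Remove small invariant open balls around the fixed points, and call the result $X$. Put $V=X/\mu_p$, with covering $\Gamma\times_{\mu_p}X$. Its boundary consists of $q^d$ equally oriented copies of $L$.

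It remains to find the spin structure. For odd $p$, note that $X$ is spin because $\Sigma$ is. A covering of odd degree is injective on mod $2$ cohomology, so $w_2(V)=0$. The oriented manifold $L$ has only one spin structure in this case.

For $p=2$, use the translation-invariant spin structure $\Sigma^d\times\operatorname{Spin}(2d)$ on the torus. Lift the involution by the constant element $\widehat{-1}=e_1\cdots e_{2d}$, whose square is $1$. The quotient spin structure is the standard one around every deleted fixed point. ∎

**Lemma 6.** *Let $W^{m+1}$ be a compact connected spin bordism from $Y\neq\emptyset$ to $M$, with a $\Gamma$-covering that restricts to the universal covering of $M$. One can perform surgeries in the interior of $W$, compatible with the spin structure and the covering, after which every psc metric on $Y$ extends to a psc metric on $W$.*

*Proof.* Build $W$ from a collar $M\times I$ by attaching handles in order of increasing index. Since $W$ is connected and both ends are nonempty, we need only indices $1,\dots,m$. We show how to eliminate indices $1$ and $2$.

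Suppose the first handle $H$ has index $r\in\{1,2\}$. Its attaching sphere bounds an embedded $r$-disc in $M$ that closes up the core of $H$ to a sphere $S^r$ over which the covering is trivial:

- If $r=1$, join the feet of $H$ by an arc in $M$. Since $\tilde M$ is connected, the arc can be chosen so that the resulting loop has trivial monodromy.
- If $r=2$, the attaching circle bounds the core, so it lifts to a loop in $\tilde M$. Hence it is null-homotopic in $M$. Since $m\ge5$, it bounds an embedded disc.

Consequently $(M\times I)\cup H$ is a boundary connected sum $(M\times I)\,\natural\,E$, where $E$ is a disc bundle over $S^r$. Since $E$ is spin and $r\le2$, this bundle is trivial: $E\cong S^r\times D^{m+1-r}$.

Surgery on the zero section replaces $E$ by

$$E'=D^{r+1}\times S^{m-r},$$

which has the same boundary. The covering extends over $E'$, because it is trivial over $E$. The spin structure also extends, provided that for $r=1$ we choose the appropriate one of the two framings.

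Now $(M\times I)\,\natural\,E'$ is a collar with a single handle of index $m-r\ge3$. All other handles are attached as before. So the number of handles of index at most $2$ has dropped by one. Reorder the handles and repeat.

In the end all indices lie in $\{3,\dots,m\}$. Seen from $Y$, they lie in $\{1,\dots,m-2\}$, and (F4) applies. ∎

## 4. Proof of the theorem

**The metrics.** Put $c=q^da>0$. For $j\ge1$, form the interior connected sum of $M\times[0,1]$ with $j$ copies of $V$. The $\Gamma$-coverings glue, since they are trivial over the balls used. This gives a connected spin bordism

$$W_j:\quad M\sqcup(jq^d\text{ copies of }L)\ \longrightarrow\ M .$$

Modify $W_j$ by Lemma 6, and extend $g$ and the round metrics over it. Let $g_j$ be the resulting psc metric on the outgoing copy of $M$. By Lemmas 3 and 4,

$$\rho(g_j)=\rho(g)+jq^d\rho(L)=\rho(g)\pm jc .$$

Orient $V$ so that the sign is $+$. This is the first part of (2).

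**Diffeomorphisms.** Let $\mathcal S$ be the finite set of spin structures on $M$, with either orientation. For $\sigma\in\mathcal S$, write $\rho_\sigma$ for the corresponding invariant. Put $C=\max_\sigma|\rho_\sigma(g)|$.

Up to reversing orientation, each $\sigma$ is the twist of the given spin structure by a character $\varepsilon\in\operatorname{Hom}(\Gamma,\{\pm1\})=H^1(M;\mathbb Z/2)$. Using the $\Gamma$-covering, twist the spin structure of all of $W_j$ by $\varepsilon$, and reverse the orientation if necessary. Both copies of $M$ now carry $\sigma$, and the copies of $L$ still carry a common spin structure. Lemmas 3 and 4 give

$$\rho_\sigma(g_j)=\rho_\sigma(g)\pm jc. \tag{6}$$

A diffeomorphism $f$ is an isometry $(M,f^*h)\to(M,h)$, and it lifts to the universal coverings. By (1), it follows that $\rho(f^*h)=\rho_\sigma(h)$, where $\sigma$ is the image under $f$ of the given spin structure. Together with (6), this proves the second part of (2).

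**Statements 1 and 2.** Lemma 3 shows that $\rho$ is a $\Gamma$-bordism invariant, which gives statement 1. If $Nc>2C$, the intervals $[Njc-C,\;Njc+C]$ are pairwise disjoint. So (2) gives statement 2.

**Statement 3.** Sufficiently close psc metrics are joined by a straight segment $h_s$, $0\le s\le 1$, of psc metrics. Reparametrize it to be constant near its ends. For large $R$, the metric $du^2+h_{u/R}$ on $[0,R]\times M$ has psc, since its scalar curvature is $\operatorname{scal}(h_{u/R})+O(R^{-2})$. By Lemma 3, each $\rho_\sigma$ is therefore locally constant on $\mathcal R^+(M)$.

The function

$$F(h)=\max_{f\in\operatorname{Diff}(M)}|\rho(f^*h)|$$

is the maximum of a fixed finite collection of the functions $|\rho_\sigma|$, so it is locally constant. It is also invariant under $\operatorname{Diff}(M)$, so it descends to a locally constant function on the moduli space. By (2), it takes distinct values on the metrics $g_{Nj}$. ∎
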